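\documentclass[11pt, letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{enumitem}
\usepackage[hypertexnames=false,colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Order}{O}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\symdiff}{\mathbin{\triangle}}
\newcommand{\mklabel}{\ensuremath{\mathsf{Label}}}
\newcommand{\blossom}{\ensuremath{\mathsf{Blossom}}}
\algrenewcommand\textproc{\textsf}

\title{A Short Proof of the Hamada--Iwata Bounds\\ for Linear Matroid Parity}
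\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linear matroid parity is a tractable common extension of graph matching and linear matroid intersection. For forty years, its best deterministic time bounds were those of Gabow and Stallmann (1986). By augmenting along shortest paths, Hamada and Iwata (2026) lowered them to $\Order(nr^2\log r)$, and to $\Order(nr^2)$ with fast matrix multiplication, where the input matrix has $n$ columns and rank $r$.

In this paper, we give a short, self-contained proof of both bounds. It has three ingredients: (i) a search that never modifies the matrix and represents each blossom by a hyperplane; (ii) a block-triangular Gram matrix, which shows that the output is an augmenting path; and (iii) a single duality inequality, which shows that the path is shortest, that its length satisfies a Cunningham-type bound, and that an unsuccessful search certifies optimality.
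\end{abstract}

\section{Introduction}

\subsection{Background}

In the \emph{linear matroid parity} problem, the $n$ columns of a matrix of rank $r$ come in pairs, and we look for as many pairs as possible whose union is linearly independent. Lawler~\cite{Lawler} posed the problem for arbitrary matroids, where it needs exponentially many oracle queries~\cite{JK,Lovasz}. Lov\'asz~\cite{Lovasz} showed that the linear case is solvable in polynomial time.

The algorithm of Gabow and Stallmann~\cite{GS} finds an augmenting path in $\Order(nr)$ time and then updates the matrix by pivoting. The update is the expensive part, and its cost grows with the length of the path. The total time is $\Order(nr^3)$, or $\Order(nr^\omega)$ if matrices of order $m$ are multiplied in $\Order(m^\omega)$ time. For linear matroid intersection, Cunningham~\cite{Cunningham} reduced this cost by showing that shortest augmenting paths have total length $\Order(r\log r)$.

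Hamada and Iwata~\cite{HI} recently carried this plan out for linear matroid parity. Their proof, the only one that we know, has four main parts.
\begin{enumerate}
\item The length of a shortest augmenting path is bounded by finding many disjoint ones. These are extracted from a Pfaffian by an argument on the lattice of partitions.
\item The search inserts dummy lines and pivots on them. Its validity is proved by following the paths, the blossoms, and the search order through these changes of the matrix.
\item The path found is proved shortest by introducing a distance, defined through coherent nonsingular paths, and showing that every vertex is labeled in time. This requires incoming edges and a second argument on partitions.
\item Optimality at termination is proved by a separate rank computation.
\end{enumerate}

\subsection{Techniques and Contributions}

We give a simpler proof of their theorem. As in~\cite{GS,HI}, an arithmetic operation in the underlying field $\F$ is charged unit cost.

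\begin{theorem}[Hamada and Iwata~\cite{HI}]\label{thm:main}
There is a deterministic algorithm for linear matroid parity that runs in $\Order(nr^2\log r)$ time with ordinary matrix multiplication, and in $\Order(nr^2)$ time with fast matrix multiplication.
\end{theorem}

\begin{remark}\label{rem:refined}
The proof also gives the refinements $\Order(nr\nu\log\nu)$ and $\Order(nr\nu)$ stated in~\cite{HI}, where $\nu\ge2$ is the number of columns in an optimal solution.
\end{remark}

We regard the current matrix as an alternating form and keep it fixed throughout a search. The four parts above are then replaced as follows.
\begin{enumerate}
\item The search labels vectors, each a combination of at most two coordinates. The labels in a blossom form a basis of a hyperplane. There are no dummy lines, and the data attached to a label never change.
\item Validity reduces to the nonsingularity of one block-triangular Gram matrix (Lemma~\ref{lem:gram}). The same matrix serves for new blossoms and for the final path.
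\item Parts 1, 3, and 4 all follow from one inequality (Lemma~\ref{lem:dual}). We expand a Pfaffian in a basis that contains the labels and apply an odd-set count once for each phase of the search. No notion of a shortest search path is needed.
\end{enumerate}
From the literature we use only elementary linear algebra, two standard Pfaffian identities, and fast matrix multiplication and inversion. We recover the length bound of~\cite{HI} exactly. We do not reprove their stronger structural lemma on disjoint augmenting paths, which Theorem~\ref{thm:main} does not need.

\subsection{Related Work}

\paragraph{Augmenting Paths for Linear Matroid Parity.}
Our search is a variant of the one in~\cite{HI}. We take from that paper the order in which labels and pairs are processed, the idea of cutting search paths into segments, and the final summation of pivoting costs. Singletons, buds, tips, and the use of combinations of two elements (\emph{transforms}) come from Gabow and Stallmann~\cite{GS}. Working with an alternating matrix follows Geelen, Iwata, and Murota~\cite{GIM}. Iwata and Kobayashi~\cite{IK} bound the degree of a Pfaffian by potentials and odd sets in their algorithm for the weighted problem; Section~\ref{sec:length} uses an elementary form of this idea.

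\paragraph{Shortest Augmenting Paths in Graphs.}
Processing edges in order of the sum of the levels of their ends is due to Micali and Vazirani~\cite{MV}. Direct analyses of such searches appear in~\cite{Vazirani,IKY,MN}, and the proof in~\cite{HI} builds on~\cite{IKY}. Gabow and Tarjan~\cite{GT} and Gabow~\cite{Gabow} instead use the dual variables of Edmonds' weighted matching algorithm~\cite{Edmonds}. We follow this second route. Our contribution is to make it work for linear matroid parity in one fixed basis, which the search itself supplies.

\paragraph{Other Algorithms.}
Orlin~\cite{Orlin} gave a different deterministic $\Order(nr^3)$-time algorithm. With randomization, Cheung, Lau, and Leung~\cite{CLL} achieved $\Order(nr^{\omega-1})$ time, and Terao~\cite{Terao} recently obtained a faster algorithm for graphic matroids.

\subsection{Organization}

Section~\ref{sec:prelim} sets up the augmenting path framework. Section~\ref{sec:search} describes the search and proves its validity and running time. Section~\ref{sec:length} proves the duality inequality and draws its three consequences. Section~\ref{sec:overall} completes the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:conclusion} concludes.

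\section{Augmenting Paths for Linear Matroid Parity}\label{sec:prelim}

\subsection{Notation and Problem Formulation}

\paragraph{Linear Matroid Parity.}
The input is an $r\times n$ matrix $A$ of rank $r$ over $\F$. Its column set $V$ is partitioned into pairs $\{e,\bar e\}$, called \emph{lines}. A \emph{parity set} is a union of lines. We want a linearly independent parity set of the largest possible cardinality, and we denote this cardinality by $\nu$.

\paragraph{Alternating Forms.}
A subspace is \emph{nondegenerate} for an alternating form if one, and hence every, basis has a nonsingular Gram matrix. The zero subspace is nondegenerate. Any family of vectors with a nonsingular Gram matrix is a basis of a nondegenerate subspace. The Pfaffian $\Pf G$ of an alternating matrix $G$ is a signed sum, over the perfect matchings of its index set, of the products of the matched entries. It satisfies $(\Pf G)^2=\det G$ and $\Pf(R^\top GR)=\det R\cdot\Pf G$ for every square matrix $R$ of the same order~\cite[Section~7.3]{Murota}.

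\subsection{Linear-Algebraic Framework}

The algorithm maintains an independent parity set $J$ and a set $S$ of additional columns, called \emph{singletons}, such that $B=J\cup S$ is a base of $\F^r$. It also maintains the matrix $C$, indexed by $B\times(V\setminus J)$, that expresses the columns of $V\setminus J$ in this base. Initially $J=\emptyset$, the singletons are the unit vectors, and $C=A$. We call the members of $V\cup S$ \emph{elements}, and we call $B$ and $V\setminus J$ the two \emph{sides}. Every line lies on one side.

From now on, a \emph{vector} is a member of $\F^{V\cup S}$, and we identify each element with its coordinate vector. For a set $X$ of elements, $\F^X$ denotes the coordinate subspace. We equip $\F^{V\cup S}$ with the alternating form
\[
\ip xy=x^\top\Omega y,\qquad \Omega=\begin{bmatrix}O&C\\-C^\top&O\end{bmatrix}.
\]
Vectors supported on the same side are orthogonal. For a set $P$ of elements, $B\symdiff P$ is a base exactly when the submatrix of $C$ on $(P\cap B)\times(P\setminus B)$ is square and nonsingular. This holds exactly when $\F^P$ is nondegenerate.

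\begin{definition}
A \emph{$j$-augmenting set} is a union $P$ of some lines and exactly $2j$ singletons such that $\F^P$ is nondegenerate. An \emph{augmenting path} is a $1$-augmenting set. Its \emph{length} is its number of lines, $|P|/2-1$.
\end{definition}

If $P$ is an augmenting path, then $B\symdiff P$ is a base with two fewer singletons, so $J$ gains one line. The next lemma is the usual exchange argument; see~\cite[Theorem~2.1]{GS} and~\cite[Section~3.4]{HI}.

\begin{lemma}\label{lem:exchange}
If $\nu-|J|=2j>0$, then there is a $j$-augmenting set $P$ with $|P|\le2\nu$.
\end{lemma}
\begin{proof}
Among the independent parity sets of size $\nu$, choose $J^*$ with $|J\cap J^*|$ largest. Suppose that some column $e\in J$ is not spanned by the columns of $J^*$. Then $J^*\cup\{e\}$ is independent and $J^*\cup\{e,\bar e\}$ is dependent. The unique circuit of the latter is not contained in $J$, so it has an element $f\in J^*\setminus J$. Replacing $\{f,\bar f\}$ by $\{e,\bar e\}$ keeps $J^*$ independent and increases $|J\cap J^*|$, a contradiction.

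Hence the columns of $J^*\cup S$ span $\F^r$, and $J^*\cup S^*$ is a base for some $S^*\subseteq S$ with $|S\setminus S^*|=2j$. The set $P=B\symdiff(J^*\cup S^*)$ is $j$-augmenting, and $|P|=2|J^*\setminus J|\le2\nu$.
\end{proof}

\section{Search Procedure for a Shortest Augmenting Path}\label{sec:search}

\subsection{Technical Outline}

The search imitates Edmonds' search for graph matching, with vectors called \emph{labels} in the role of outer vertices. When a label $p$ is not orthogonal to a new line, we label the combination of the two elements of that line that is orthogonal to $p$. More generally, each blossom $H$ of lines hangs from a label $p$, and the labels in $H$ form a basis of the hyperplane of $\F^H$ orthogonal to $p$. Thus a blossom has an odd number of labels, and just one of its dimensions is unlabeled. This dimension plays the role of an inner vertex.

Two nonorthogonal labels in different blossoms either yield an augmenting path or close a cycle of blossoms. In the latter case we merge the blossoms on the cycle. If there are $m+1$ of them, then $m$ new labels restore the hyperplane property.

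\subsection{Algorithm Description}

\paragraph{Labels.}
Every label $x$ has an integer \emph{level} $\lambda(x)$ and a set $Q(x)$ of elements, its \emph{segment}. Each singleton $s$ is a label with $\lambda(s)=0$ and $Q(s)=\{s\}$. Every other label $x$ also has a \emph{parent} $\rho(x)$, which is an older label, and a \emph{tip} $t(x)$, which is an element. The \emph{chain} of $x$ is the sequence $x,\rho(x),\rho(\rho(x)),\dots$, which ends at a singleton. The union of the segments along this chain serves as the search path to $x$.

We order labels by level and break ties by time of creation, older first. We write $U_{<x}$ and $U_{\le x}$ for the spans of the labels $y<x$ and $y\le x$, respectively.

\paragraph{Blossoms.}
Lines start out \emph{unreached} and become \emph{reached} when a label is scanned. The reached lines are partitioned into \emph{blossoms}, which we view as sets of elements. In addition, each singleton forms a blossom by itself. A label \emph{lies in} a blossom if its support does, and $K(x)$ denotes the current blossom in which $x$ lies.

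\paragraph{Phases.}
The search, given in Algorithm~\ref{alg:search}, runs in phases $k=0,1,\dots$. We regard the initialization as phase $-1$. For an element $e$, let $h(e)$ be the phase in which its line is reached; we put $h(s)=-1$ for $s\in S$. Phase $k$ first scans the labels of level $k$ and then examines the pairs of labels whose levels add up to $2k+1$. The loop over $u$ includes the labels created while it runs.

The subroutines are given in Algorithm~\ref{alg:sub}. In \blossom, two pointers $a$ and $b$ move along the chains of $u$ and $v$, and the one with the larger parent moves first. A label is created each time a pointer is about to leave a blossom. The blossoms do not change until the last line.

\begin{algorithm}[t]
\caption{Search for a shortest augmenting path.}\label{alg:search}
\begin{algorithmic}[1]
\State Make every singleton a label and a blossom.
\For{$k=0,1,\dots,\lfloor r/2\rfloor-1$}
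  \For{each label $p$ of level $k$, in increasing order} \Comment{Scan $p$.}
    \For{each unreached line that is not orthogonal to $p$}
      \State Write the line as $\{e,f\}$ with $\ip pf\ne0$.
      \State Declare it \emph{reached by $p$}, and make it a blossom.
      \State $\mklabel(p,e,f,\{e,f\})$\label{line:grow}
    \EndFor
  \EndFor
  \For{each label $u$ with $k<\lambda(u)\le2k+1$, in increasing order}
    \For{each label $v$ of level $2k+1-\lambda(u)$, in increasing order} \Comment{Examine $(u,v)$.}
      \If{$\ip uv\ne0$ and $K(u)\ne K(v)$}\label{line:test}
        \If{the chains of $u$ and $v$ end at different singletons}
          \State \Return the union of the segments of all labels on the two chains
        \EndIf
        \State $\blossom(u,v)$
      \EndIf
    \EndFor
  \EndFor
\EndFor
\State \Return ``$J$ is maximum''
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[t]
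\caption{Subroutines, as called in phase $k$.}\label{alg:sub}
\begin{algorithmic}[1]
\Procedure{Label}{$q,e,f,Q$}
  \State Create the label $w=e-\dfrac{\ip qe}{\ip qf}\,f$.
  \State $\rho(w)\gets q$;\quad $t(w)\gets f$;\quad $Q(w)\gets Q$;\quad $\lambda(w)\gets2k+1-h(e)$
\EndProcedure
\Statex
\Procedure{Blossom}{$u,v$}
  \State $a\gets u$;\quad $b\gets v$;\quad $Q\gets Q(u)\cup Q(v)$
  \Loop
    \State \textbf{if} $\rho(a)<\rho(b)$ \textbf{then} swap $a$ and $b$
    \If{$\rho(a)$ does not lie in $K(a)$}
      \State $\mklabel(\rho(b),t(a),t(b),Q)$
      \State \textbf{if} $\rho(a)=\rho(b)$ or $\rho(a)$ lies in $K(b)$ \textbf{then} exit the loop
    \EndIf
    \State $a\gets\rho(a)$;\quad $Q\gets Q\cup Q(a)$
  \EndLoop
  \State Merge the blossoms of all labels visited by $a$ and $b$.
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Basic Properties}

\begin{lemma}\label{lem:scan}
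Labels are scanned in increasing order, and a new label is larger than all labels scanned so far. Let $y$ be a label and let $e\in V$ satisfy $\ip ye\ne0$. If $y$ has been scanned, then $e$ is reached. If $e$ is reached, then it was reached by a label $p\le y$, and so $h(e)\le\lambda(y)$.
\end{lemma}
\begin{proof}
A label created in phase $k$ has level at least $2k+1-k>k$. This proves the first sentence. The rest follows because the scan of $y$ reaches every remaining line that is not orthogonal to $y$.
\end{proof}

The following proposition lists all invariants of the search. Property (L4) is the main one. It is the analogue of the fact that an alternating path has a perfect matching once its ends are removed.

\begin{proposition}\label{prop:inv}
Between calls of the subroutines, every label $x\notin S$ lies in a blossom and has the following properties.
\begin{enumerate}[label=\textup{(L\arabic*)},leftmargin=*]
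\item The tip $t(x)$ was reached by $\rho(x)$, and $\ip{\rho(x)}{t(x)}\ne0$.
\item The elements in the support of $x$ were reached by the same label. If $h(x)$ denotes their common value of $h$ and $x$ was created in phase $i$, then $\lambda(x)=2i+1-h(x)$.
\item The segment $Q(x)$ is a union of at most $\lambda(x)-\lambda(\rho(x))$ lines.
\item There is a nondegenerate subspace $N(x)\subseteq U_{<x}$ such that $L(x)=N(x)+\F x$ is orthogonal to $U_{\le\rho(x)}$ and $\F^{Q(x)}=L(x)+\F t(x)$.
\item If $x$ was created by $\blossom(u,v)$, then $x>u$.
\end{enumerate}
Moreover, every blossom $H\subseteq V$ has a \emph{bud} $\beta(H)$, a label outside $H$ with the following properties.
\begin{enumerate}[label=\textup{(B\arabic*)},leftmargin=*]
\item For every label $x$ in $H$, we have $Q(x)\subseteq H$, and $\rho(x)$ either lies in $H$ or equals $\beta(H)$.
\item The vectors of $\F^H$ orthogonal to $\beta(H)$ form a hyperplane of $\F^H$, and the labels in $H$ are a basis of this hyperplane.
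\end{enumerate}
\end{proposition}

We prove the proposition by induction in Section~\ref{sec:validity}. Until then, we assume that it has held up to the moment under discussion. For a singleton $s$, put $N(s)=0$ and $L(s)=\F s$; the formula in (L2) holds for $s$ with $i=-1$.

By (L1), every parent has been scanned. Lemma~\ref{lem:scan} therefore shows that levels strictly decrease along a chain, and that
\begin{equation}\label{eq:tip}
t(x)\perp U_{<\rho(x)}.
\end{equation}
By (B1), the chain of a label $x$ in a blossom $H\subseteq V$ leaves $H$ through $\beta(H)$. Hence
\begin{equation}\label{eq:bud}
\beta(H)\le\rho(x)<x.
\end{equation}
By (B2), the labels are linearly independent.

\begin{lemma}\label{lem:order}
Every label is supported on one side, which is $B$ if and only if its level is even. Furthermore, let $x$ and $y$ be labels that currently lie in different blossoms and satisfy $\ip xy\ne0$.
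\begin{enumerate}[label=\textup{(\roman*)}]
\item If phase $k$ has just ended, then $\lambda(x)+\lambda(y)\ge2k+3$.
\item If $(u,v)$ is being examined, and $x\le u$ and $y\le v$, then $(x,y)=(u,v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A line reached by $p$ is on the side opposite to $p$. By (L2), a label supported on such lines has level of parity opposite to $\lambda(p)$. The first assertion follows by induction.

In particular, $\lambda(x)+\lambda(y)=2i+1$ for some $i\ge0$. Suppose that $x$ has the larger level, so that $\lambda(y)\le i<\lambda(x)$. Then $y$ exists when phase $i$ begins. Lemma~\ref{lem:scan} gives $h(x)\le\lambda(y)$, so by (L2) the label $x$ is created in phase $i$ or earlier. By (L5), the loop over $u$ skips no newly created label. Thus $(x,y)$ is examined at its turn in phase $i$, and if the search continues, $x$ and $y$ share a blossom from then on. This proves (i). Under the hypotheses of (ii), either the pair $\{x,y\}$ belongs to an earlier phase, or $x$ and $y$ have the same levels as $u$ and $v$. In both cases its turn has passed unless $(x,y)=(u,v)$.
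\end{proof}

\subsection{Validity}\label{sec:validity}

\begin{lemma}\label{lem:gram}
Suppose that $(u,v)$ passes the test in Line~\ref{line:test} of Algorithm~\ref{alg:search}. Take nonempty initial parts of the chains of $u$ and $v$ such that no blossom contains labels of both parts. Let $Z$ be their union, and let $a$ and $b$ be their last labels. Then the subspace
\begin{equation}\label{eq:N}
N=\sum_{x\in Z}L(x)+\sum_{y\in Z\setminus\{a,b\}}\F t(y)
\end{equation}
is nondegenerate.
\end{lemma}
\begin{proof}
Since $N(x)$ is nondegenerate, some vector $z_x\in x+N(x)$ is orthogonal to $N(x)$. We have $L(x)=N(x)+\F z_x$ and $z_x\in x+U_{<x}$.

We first compare $L(x)$ and $L(y)$ for distinct $x,y\in Z$. If $y$ comes after $x$ on the same part, then $L(y)\subseteq U_{\le\rho(x)}$, which is orthogonal to $L(x)$ by (L4). Now let $x$ be on the part of $u$ and $y$ on the part of $v$. By (L4) and (B1), every $\xi\in L(x)$ is a combination of labels in $K(x)$ that are at most $x$, and similarly for $\eta\in L(y)$. Since $K(x)\ne K(y)$, Lemma~\ref{lem:order}(ii) gives $\ip\xi\eta=\xi_u\eta_v\ip uv$, where $\xi_u$ and $\eta_v$ are the coefficients of $u$ and $v$. Consequently, the spaces $N(x)$ and $\F z_x$ for $x\in Z$ are all orthogonal to one another, except that $\ip{z_u}{z_v}=\ip uv\ne0$.

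The space $N$ is spanned by three groups of vectors: the $z_x$ with $x\in Z\setminus\{u,v\}$; then $z_u$, $z_v$, and bases of the spaces $N(x)$; and finally the tips in~\eqref{eq:N}. Their Gram matrix has the form
\[
\begin{bmatrix}O&O&T\\O&D&*\\-T^\top&*&*\end{bmatrix},
\]
where $D$ is block diagonal and nonsingular, and $T_{xy}=\ip{z_x}{t(y)}$. The map $y\mapsto\rho(y)$ is a bijection from the columns of $T$ to its rows. By~\eqref{eq:tip} and (L1), $T_{xy}$ vanishes for $x<\rho(y)$ and is nonzero for $x=\rho(y)$. So $T$ is triangular and nonsingular, and the whole Gram matrix is nonsingular.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inv}]
Once (L1)--(L5) hold for a label $x$, they continue to hold, because $U_{<x}$ can only grow and $U_{\le\rho(x)}$ no longer changes. For the label $w$ and the blossom created around Line~\ref{line:grow}, all properties follow from Lemma~\ref{lem:scan}, with $N(w)=0$ and bud $p$. It remains to consider a call $\blossom(u,v)$ in phase $k$. Let $s$ be the singleton at which both chains end. In each iteration, write $p=\rho(a)$ and $q=\rho(b)$ for the values after the swap, so that $q\le p$.

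\smallskip\noindent\textbf{Step 1: the walk.}
Since $u$ is orthogonal to $U_{\le\rho(u)}$ but not to $v$, we have $s\le\rho(u)<v$. So neither $u$ nor $v$ is a singleton, and the first value of $p$ is smaller than $v$. The values of $p$ never increase. If $p=s$, then $q=s$ and the loop exits. Hence the loop terminates without visiting a singleton.

The pointers start in different blossoms, and $a$ never moves into $K(b)$, by the exit condition. Nor does $a$ move into a blossom $H$ that was left earlier: we then have $p\le\beta(H)$, whereas the labels in $H$ exceed $\beta(H)$ by~\eqref{eq:bud}. Therefore, in every iteration, the set $Z$ of visited labels satisfies the hypothesis of Lemma~\ref{lem:gram}.

\smallskip\noindent\textbf{Step 2: the new labels.}
Consider a label $w$ created by $\mklabel(q,t(a),t(b),Q)$. Property (L1) for $b$ shows that the call is well defined and gives (L1) for $w$. If $q<p$, then $w=t(a)$ by~\eqref{eq:tip}. If $q=p$, then both tips were reached by $p$. In either case (L2) holds with $h(w)=\lambda(p)$, and
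\[
\lambda(w)=\lambda(u)+\lambda(v)-\lambda(p).
\]
As $p<v$, this gives (L5). Summing (L3) over $Z$ shows that $Q$ has at most $\lambda(u)+\lambda(v)-\lambda(p)-\lambda(q)$ lines, which is (L3) for $w$.

For (L4), let $N(w)$ be the nondegenerate space $N$ in~\eqref{eq:N}. Then
\[
\F^Q=N+\F t(a)+\F t(b)=N+\F w+\F t(w).
\]
We have $\rho(x)\ge q$ for all $x\in Z$, with strict inequality if $x\ne a,b$. So $N\perp U_{\le q}$ by (L4) and~\eqref{eq:tip}. Also $w\perp U_{<q}$ by~\eqref{eq:tip}, and $w\perp q$ by construction.

It remains to show that $N\subseteq U_{<w}$. For $x\in Z$, we have $L(x)\subseteq U_{\le u}\subseteq U_{<w}$. Let $y\in Z\setminus\{a,b\}$. A pointer moved from $y$ to $\rho(y)$ in an earlier iteration, so $\rho(y)\ge p$. If $\rho(y)$ does not lie in $K(y)$, that iteration created a label without exiting, and this label is $t(y)$ itself. Otherwise $\rho(y)>\beta(K(y))$, so $t(y)$ is a combination of the labels in $K(y)$ by~\eqref{eq:tip} and (B2). In both cases $t(y)$ is a combination of labels older than $w$. By (L2), we may discard from this combination the labels whose value of $h$ differs from $h(t(y))=\lambda(\rho(y))\ge\lambda(p)$. The remaining labels have level at most $2k+1-\lambda(p)=\lambda(w)$. Hence $t(y)\in U_{<w}$.

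\smallskip\noindent\textbf{Step 3: the new blossom.}
Let $H_0$ be the final value of $K(b)$, and let $H_1,\dots,H_m$ be the other visited blossoms. By Step 1, exactly one label was created for each of $H_1,\dots,H_m$, and we number them in this order. The $i$-th label was created when $K(a)=H_i$ and $p=\beta(H_i)$. We claim that $c=\beta(H_0)$ is a bud of $H=H_0\cup\dots\cup H_m$.

Since $p$ never increases and finally $p\ge q\ge c$, we have $\beta(H_i)\ge c$ for all $i$. By~\eqref{eq:bud}, $c$ lies outside $H$. For $0<i<m$, the label $\beta(H_i)$ was visited, so it lies in $H$. By the exit condition, $\beta(H_m)$ either lies in $H_0$ or equals $c$. This proves (B1) for the old labels. Each new label has its support and segment in $H$ and shares its parent with an old label in $H$, so (B1) holds for it as well.

Every label in $H$ has parent at least $c$ and is thus orthogonal to $c$, while $\F^{H_0}$ is not. When the $i$-th label is created, $t(a)$ is not orthogonal to $\beta(H_i)$, so it extends the old labels in $H_i$ to a basis of $\F^{H_i}$. The new label equals $t(a)$ if $i<m$, and it differs from $t(a)$ by a vector of $\F^{H_0}$ if $i=m$. Hence the labels in $H$ are linearly independent, and there are $|H|-1$ of them. This proves (B2).
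\end{proof}

\begin{corollary}\label{cor:valid}
A set $P$ returned in phase $k$ is an augmenting path of length at most $2k+1$.
\end{corollary}
\begin{proof}
By (B1), the chains of all labels in a blossom end at the same singleton. So Lemma~\ref{lem:gram} applies to the entire chains of $u$ and $v$, and $N=\F^P$ by (L4). By (L3), $P$ consists of two singletons and at most $\lambda(u)+\lambda(v)=2k+1$ lines.
\end{proof}

\subsection{Implementation Details}

\begin{lemma}\label{lem:time}
Given $C$, Algorithm~\ref{alg:search} runs in $\Order(nr)$ time.
\end{lemma}
\begin{proof}
By linear independence, there are at most $r$ labels on the side $B$ and at most $n$ on the other side. A label has at most two nonzero coordinates, so each value of the form takes constant time to compute. Scanning a label requires only the lines on the opposite side, so all scans cost $\Order(nr)$.

We keep a list of labels for each level, in order of creation. The loop over $u$ has an overhead of $\Order(n)$ per phase. Each examined pair has one label on each side and is examined only once, so there are at most $nr$ such pairs.

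Every call of \blossom{} merges at least two blossoms of lines, so there are at most $n/2$ calls. All levels are less than $r$, so by (L3) a chain and its segments have total size $\Order(r)$. Following the two chains thus costs $\Order(r)$ per call, and storing a segment as a list costs $\Order(r)$ per label.

Finally, each line stores the name of its blossom, and each blossom stores a list of its lines. In $\blossom(u,v)$, one of $u$ and $v$ is supported on $J$. We keep the name of its blossom and rename the other merged blossoms. Since every merged blossom meets $J$, a blossom of lines that avoids $J$ is a single line and is renamed in constant time. A blossom that meets $J$ is renamed in $\Order(n)$ time, and this happens at most $|J|/2\le r$ times in total.
\end{proof}

\section{Analysis of Shortest Augmenting Path Lengths}\label{sec:length}

\subsection{The Duality Inequality}

We now show that a long search forces all augmenting sets to be large. The numbers $\pi_i$ in the proof play the role of the dual adjustments in weighted matching~\cite{Edmonds,Gabow}.

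\begin{lemma}\label{lem:dual}
Let $k\ge0$, and suppose that the search completes phases $0,\dots,k-1$ without returning a path. Then every $j$-augmenting set $P$ satisfies $|P|\ge4j(k+1)$.
\end{lemma}
\begin{proof}
We stop the search at the end of phase $k-1$ and put $h(e)=\infty$ for the unreached elements. Throughout the proof, we ignore the singletons outside $P$ and work in $E=\F^{V\cup(S\cap P)}$.

\smallskip\noindent\textbf{A perfect matching.}
Let $X$ consist of the labels, the unreached elements, and, for each blossom $H\subseteq V$, one element of $H$ that is not orthogonal to $\beta(H)$. By (B2), $X$ is a basis of $E$. By (L2), $h$ is constant on the support of each $x\in X$, and we denote this value by $h(x)$.

Let $\Delta$ be an alternating form on $E$ with $\Delta(e,\bar e)=\pm1$ for every line outside $P$, and with value zero on all other pairs of elements. For an indeterminate $\theta$, consider the Pfaffian of $\theta\Omega+\Delta$ on $E$. In the basis of elements, a term of degree $|P|/2$ in $\theta$ must use $\Delta$ on all lines outside $P$. So the coefficient of $\theta^{|P|/2}$ is, up to sign, the Pfaffian of $\Omega$ on $\F^P$, which is nonzero. Changing the basis to $X$ multiplies this coefficient by a nonzero scalar. Expanding in the basis $X$, we obtain a perfect matching $M$ of $X$ that consists of
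\begin{itemize}[nosep]
\item exactly $|P|/2$ pairs $\{x,y\}$ with $\ip xy\ne0$, which we call \emph{$\Omega$-pairs}, and
\item further pairs $\{x,y\}$ with $\Delta(x,y)\ne0$, which we call \emph{$\Delta$-pairs}.
\end{itemize}

\smallskip\noindent\textbf{A lower bound for each phase.}
For $i=-1,0,\dots,k-1$, \emph{time $i$} means the end of phase $i$. A vector $x\in X$ is \emph{outer} at time $i$ if it is a label created by then. It is \emph{inner} if it is not outer and $h(x)\le i$. Let $\pi_i(x)$ be $1$ if $x$ is outer, $-1$ if it is inner, and $0$ otherwise. For $\{x,y\}\in M$, define
\[
g_i(x,y)=\begin{cases}0&\text{if, at time $i$, $x$ and $y$ are outer and lie in the same blossom,}\\ \pi_i(x)+\pi_i(y)&\text{otherwise.}\end{cases}
\]
Suppose that there are $m$ blossoms of lines at time $i$. The vectors $x\in X$ with $h(x)\le i$ form a basis of the span of the elements $e$ with $h(e)\le i$. By (B2), exactly $m$ of these vectors are inner. Each of the $m+2j$ blossoms has an odd number of outer vectors, so at least one of them is not matched to another. Therefore
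\begin{equation}\label{eq:lower}
\sum_{\{x,y\}\in M}g_i(x,y)\ge(m+2j)-m=2j.
\end{equation}

\smallskip\noindent\textbf{An upper bound for each pair.}
If $\{x,y\}$ is a $\Delta$-pair, the supports of $x$ and $y$ meet a common line. So $h(x)=h(y)$, and whenever both vectors are outer they lie in the same blossom. Thus $g_i(x,y)\le0$ for all $i$.

For an $\Omega$-pair $\{x,y\}$, we claim that $\sum_{i=-1}^{k-1}g_i(x,y)\le1$. Let $\tau\ge0$ be the first time at which $x$ and $y$ are outer and lie in the same blossom, with $\tau=k$ if there is no such time. The sum then equals $\Pi(x)+\Pi(y)$, where $\Pi=\sum_{i=-1}^{\tau-1}\pi_i$. If $x$ was created as a label in a phase $i<\tau$, then (L2) gives
\[
\Pi(x)=(\tau-i)-(i-h(x))=\tau+1-\lambda(x).
\]
Otherwise $\Pi(x)=\min\{h(x),\tau\}-\tau\le0$. The same holds for $y$. There are three cases at time $\tau-1$.
\begin{itemize}[nosep]
\item If neither vector is outer, the sum is at most $0$.
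\item If only one is outer, say $x$, then $\lambda(x)\ge\min\{h(y),\tau\}$ by Lemma~\ref{lem:scan}. The sum is at most $1$.
\item If both are outer, they lie in different blossoms, and $\lambda(x)+\lambda(y)\ge2\tau+1$ by Lemma~\ref{lem:order}(i). Again the sum is at most $1$.
\end{itemize}

\smallskip
Summing~\eqref{eq:lower} over the $k+1$ values of $i$ now gives $2j(k+1)\le|P|/2$.
\end{proof}

\subsection{Minimality and Optimality}

\begin{corollary}\label{cor:length}
If $\nu-|J|=2j>0$, then Algorithm~\ref{alg:search} returns a shortest augmenting path, and its length is at most $\nu/j-1$. In particular, the answer ``$J$ is maximum'' is always correct.
\end{corollary}
\begin{proof}
By Lemmas~\ref{lem:exchange} and~\ref{lem:dual}, completing phases $0,\dots,k-1$ without returning a path implies
\begin{equation}\label{eq:phases}
2k+2\le\nu/j.
\end{equation}
This fails for $k=\lfloor r/2\rfloor$ because $\nu\le r$. So a path is returned in some phase $k$, and this $k$ satisfies~\eqref{eq:phases}. By Corollary~\ref{cor:valid}, the path is augmenting and has length at most $2k+1\le\nu/j-1$. Lemma~\ref{lem:dual} for $1$-augmenting sets shows that every augmenting path has length at least $2k+1$.
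\end{proof}

Since $\nu/j-1=2|J|/(\nu-|J|)+1$, this is the length bound of~\cite{HI}.

\section{Overall Complexity}\label{sec:overall}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Remark~\ref{rem:refined}]
Starting from $J=\emptyset$, we run the search and replace $B$ by $B\symdiff P$ whenever it returns a path $P$. By Corollaries~\ref{cor:valid} and~\ref{cor:length}, this reaches an optimal solution and stops after $\nu/2+1$ searches. By Lemma~\ref{lem:time}, each search costs $\Order(nr)$.

To update $C$, let $C_{11}$ be its submatrix on $(P\cap B)\times(P\setminus B)$, which has order $m=|P|/2$. We pivot,
\[
\begin{bmatrix}C_{11}&C_{12}\\C_{21}&C_{22}\end{bmatrix}
\longmapsto
\begin{bmatrix}C_{11}^{-1}&C_{11}^{-1}C_{12}\\-C_{21}C_{11}^{-1}&C_{22}-C_{21}C_{11}^{-1}C_{12}\end{bmatrix},
\]
and delete the columns of the two singletons that left the base. With ordinary matrix multiplication, this takes $\Order(nrm)$ time.

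For the faster bound, fix $\omega\in(2,3)$ such that matrices of order $m$ can be multiplied in $\Order(m^\omega)$ field operations; $\omega=\log_27$ suffices~\cite{Strassen}. A nonsingular matrix of order $m$ can then be inverted in $\Order(m^\omega)$ operations as well~\cite{BH}. Cutting the matrices into blocks of order $m\le r\le n$, we can pivot in $\Order(nrm^{\omega-2})$ time.

The number $j=(\nu-|J|)/2$ takes each of the values $\nu/2,\dots,1$ once, and $m\le\nu/j$ by Corollary~\ref{cor:length}. Finally,
\[
\sum_{j=1}^{\nu/2}\frac\nu j=\Order(\nu\log\nu)
\qquad\text{and}\qquad
\sum_{j=1}^{\nu/2}\Bigl(\frac\nu j\Bigr)^{\omega-2}\le\int_0^\nu\Bigl(\frac\nu x\Bigr)^{\omega-2}dx=\frac\nu{3-\omega}.
\]
For $\nu\ge2$, the total time is therefore $\Order(nr\nu\log\nu)$ or $\Order(nr\nu)$, respectively. For $\nu=0$, it is $\Order(nr)$. The theorem follows from $\nu\le r$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

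We have proved the time bounds of Hamada and Iwata with a search that only reads the matrix. The labels of this search extend to a basis in which the usual odd-set count for graph matching applies to every phase at once. This gives minimality, the length bound, and optimality together.

In graph matching, the dual variables also describe the set of all shortest augmenting paths, which allows many of them to be found in one search~\cite{Gabow}. Terao~\cite{Terao} asks for an analogue for matroid parity. It would be interesting to know whether the cases of equality in Lemma~\ref{lem:dual} lead to one.

\end{document}
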